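\documentclass[12pt]{amsart}

\usepackage[letterpaper,total={6in,8.5in}]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Quasi-Fuchsian flows and the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

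\begin{abstract}
We give a short proof of the theorem of Ceki\'c and Paternain that identifies the quasi-Fuchsian flows of Ghys with the thermostats of the coupled vortex equations. The weak foliations and the periods are read off from two null vectors in Minkowski space. The parametrization by pairs of hyperbolic structures is injective by the divergence theorem, and surjective as a consequence of the formula for the periods.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-Fuchsian flows go back to Ghys \cite[Th\'eor\`eme B]{Ghy92}. To two hyperbolic structures on a closed surface he attached an Anosov flow, defined up to time change, which takes its weak stable foliation from the geodesic flow of the first structure and its weak unstable foliation from that of the second. Up to finite covers and smooth orbit equivalence, these flows and suspensions are the only three-dimensional Anosov flows with smooth weak foliations \cite[Th\'eor\`eme 4.6]{Ghy93}. Paternain \cite{Pat07} found explicit thermostats with smooth weak foliations, and Ceki\'c and Paternain \cite{CP25} proved that they realize exactly the family of Ghys. The purpose of this note is to give a simpler proof of that result.

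Throughout, $M$ is a closed connected oriented surface of genus at least two. We represent a conformal class by its hyperbolic metric $\sigma$, and write $\QD(\sigma)$ for its space of holomorphic quadratic differentials. Dividing the set of all $\sigma$, and the set of pairs $(\sigma,A)$ with $A\in\QD(\sigma)$, by the group $\Diff_0(M)$ of diffeomorphisms isotopic to the identity gives the spaces $\T(M)$ and $\T\QD(M)$. The class of a hyperbolic metric $h$ in $\T(M)$ is $[h]$, and $\ell_h(\cc)$ is the length of its closed geodesic in a nontrivial free homotopy class $\cc$.

The \emph{Blaschke metric} of $(\sigma,A)$ is the metric $g$ conformal to $\sigma$ for which $(g,A)$ solves the \emph{coupled vortex equations}
\begin{equation}\label{eq:vortex}
\bar\partial A=0,\qquad K_g=-1+|A|_g^2.
\end{equation}
Here $|A|_g=|A(v,v)|$ for any $g$-unit vector $v$. Let $\pi:SM\to M$ be the unit circle bundle of $g$, with geodesic, vertical and horizontal vector fields $X$, $V$ and $H=[V,X]$. Define real functions $\mu,\lambda$ on $SM$ by $A(v,v)=\mu+i\lambda$, so that $\mu=V\lambda/2$. The \emph{thermostat} is the flow $\varphi_t$ of
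\[F=X+\lambda V.\]
By \cite{Pat07,MP19} it is Anosov, with weak stable and weak unstable bundles
\begin{equation}\label{eq:weak}
E^{ws}=\R F\oplus\R(H+r_-V),\qquad E^{wu}=\R F\oplus\R(H+r_+V),
\end{equation}
where $r_\pm=\mu\pm1$. We shall not use this fact, and take \eqref{eq:weak} as the definition of two plane fields. A closed orbit is allowed to be traversed several times.

Finally, for a hyperbolic metric $h$ let $f:(M,\sigma)\to(M,h)$ be the harmonic diffeomorphism isotopic to the identity. Its Hopf differential defines a map
\[\Phi_\sigma:\T(M)\to\QD(\sigma),\qquad [h]\mapsto(f^*h)^{2,0}.\]
This map is a bijection \cite{Wol89}, as we shall see again in Proposition \ref{prop:Phi}. The following is \cite[Theorem 1.1]{CP25}.

\begin{Theorem}[Ceki\'c--Paternain]\label{thm:main}
The formula
\[\G(\sigma,A)=\big(\Phi_\sigma^{-1}(A),\Phi_\sigma^{-1}(-A)\big)\]
induces a bijection $\G:\T\QD(M)\to\T(M)\times\T(M)$. If $\G(\sigma,A)=([g_1],[g_2])$ and $g$ is the Blaschke metric of $(\sigma,A)$, then:
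\begin{enumerate}[topsep=4pt,itemsep=4pt,label=\alph*.]
\item $E^{ws}$ is tangent to a foliation smoothly conjugate to the weak stable foliation of the geodesic flow of $g_1$.
\item $E^{wu}$ is tangent to a foliation smoothly conjugate to the weak unstable foliation of the geodesic flow of $g_2$.
\item The two conjugacies are $df_1\circ(\Id+\A)^{-1}$ and $df_2\circ(\Id-\A)^{-1}$, where $g(\A\,\cdot,\cdot)=\re A$ and $f_i:(M,\sigma)\to(M,g_i)$ is the harmonic diffeomorphism isotopic to the identity. One has $f_1=f_2=\Id$ for the representatives $(1+|A|_g^2)g\pm2\re A$ of $[g_1]$ and $[g_2]$.
\item The following are equivalent: $F$ preserves a volume form; $[g_1]=[g_2]$; $A=0$.
\item Each nontrivial free homotopy class $\cc$ of $M$ contains the projection of exactly one closed orbit $\zeta$ of $F$, and
\begin{equation}\label{eq:mean}
\ell_g(\pi\circ\zeta)=\tfrac12\big(\ell_{g_1}(\cc)+\ell_{g_2}(\cc)\big).
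\end{equation}
\end{enumerate}
\end{Theorem}

The proof in \cite{CP25} draws on several substantial theorems. Surjectivity of $\G$ rests on the smoothness, properness and first variation of the Dirichlet energy on $\T(M)$, and injectivity is quoted from Schoen \cite{Sch93}. Items a--c use Wolf's theorem and the Bochner formula. Item d is quoted from \cite{MP19}, where it comes from an energy identity on $SM$. Item e uses the Anosov property and structural stability over the whole family of flows.

We use none of these. Apart from the facts that make $\Phi_\sigma$ well defined, we quote only textbook analysis and topology, and two classical properties of Teichm\"uller space stated in \S\ref{ssec:teich}. The argument runs as follows.
\begin{itemize}
\item The two hyperbolic metrics in Item c give two maps $n_\pm$ from $S\wM$ to the light cone of $\R^{2,1}$. Differentiating them once proves Items a--c and shows that the flow only rescales $n_\pm$.
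\item On a closed orbit, $n_\pm$ are therefore eigenvectors of the two holonomies, which gives \eqref{eq:mean}. The orbit itself is the fixed point of a contraction of a horocycle.
\item Two solutions of \eqref{eq:vortex} with the same image under $\G$ determine a $1$-form on $M$ whose divergence is a positive combination of inner products of future null vectors. These are all nonpositive, so they vanish, and $\G$ is injective.
\item The Blaschke metric dominates both $\sigma$ and the flat metric $|A|$. Thus \eqref{eq:mean} bounds $(\sigma,A)$ in terms of its image, and $\G$ is onto by invariance of domain.
\end{itemize}

Several ingredients come from earlier work. The hyperbolic metrics in Item c appear in Hitchin \cite[Theorem 11.2]{Hit87}, and we treat them with Codazzi tensors as in Labourie \cite{Lab92} and Krasnov--Schlenker \cite[Section 3]{KS07}. The conjugacies are those of \cite{CP25}, and Lemma \ref{lem:dn} is a vector-valued form of the coframe computation made there. Reading periods as eigenvalues is familiar from Anosov representations \cite{Sam14}. The use of the length spectrum in Item d is the original idea of Ghys.

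Bijectivity of $\G$ amounts to the theorem of Labourie and Schoen \cite{Lab92,Sch93} on minimal Lagrangian maps. It also follows from the existence and uniqueness of maximal surfaces in anti-de Sitter geometry \cite{Mes07,BBZ07,KS07}, and Markovi\'c \cite{Mar21} obtained uniqueness from a strengthened Reich--Strebel inequality. The argument closest to our proof of injectivity is that of Bonsante, Mondello and Schlenker \cite{BMS19}, who use convexity of the functional $\int\tr b$ (in the notation of \S\ref{ssec:inj}) along geodesic homotopies; see also \cite{TV95}. We replace the functional and the homotopy by one integral formula, in the manner of Herglotz's proof of the rigidity of ovaloids. The scheme of injectivity, properness and invariance of domain is the one Wolf applied to $\Phi_\sigma$. The comparison between the length spectra of $\sigma$, of $g$ and of the holonomy was obtained, using maximal surfaces, by Collier, Tholozan and Toulisse \cite{CTT19}. Here it comes from the flow, and is used to prove existence.

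Section \ref{sec:prelim} collects the preliminaries. Section \ref{sec:conj} constructs the conjugacies and Section \ref{sec:mls} treats closed orbits. Since surjectivity depends on \eqref{eq:mean}, the bijection comes last, in Section \ref{sec:G}, where we also complete the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The unit circle bundle and the hyperboloid}\label{ssec:geom}
Let $\nabla$ be the Levi-Civita connection of $g$ and $J$ the rotation by $\pi/2$. The coframe $\{\alpha,\beta,\psi\}$ dual to $\{X,H,V\}$, evaluated on the velocity of a curve $(x(t),v(t))$ in $SM$, is given by
\begin{equation}\label{eq:coframe}
\dot x=\alpha\,v+\beta\,Jv,\qquad \nabla_tv=\psi\,Jv.
\end{equation}
Let $\wM$ be the universal cover of $M$ and $\Gamma$ its deck group. Objects lifted to $\wM$ or $S\wM$ keep their names.

Let $\ip{\cdot}{\cdot}$ be the inner product of signature $(+,+,-)$ on $\R^{2,1}$, and $\Hy$ the future sheet of $\{\ip{q}{q}=-1\}$. Two future null vectors have nonpositive inner product, which is zero only if they are proportional. A hyperbolic metric $h$ on $M$ has a \emph{developing map}, that is, an isometry $p:(\wM,h)\to\Hy$. It satisfies $p\circ\gamma=\rho(\gamma)p$, where $\rho:\Gamma\to\mathrm{SO}_0(2,1)$ is the holonomy. If $\gamma\ne1$ represents $\cc$, then $\rho(\gamma)$ has eigenvalues $1$ and $e^{\pm\ell_h(\cc)}$, the latter two with null eigenvectors. For a vector field $w$ along a curve $x(t)$, the Gauss formula of the hyperboloid reads
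\begin{equation}\label{eq:gauss}
\frac{d}{dt}\,dp(w)=dp(\nabla^h_tw)+h(\dot x,w)\,p.
\end{equation}
The geodesic with unit initial velocity $w$ develops to $\cosh t\,p+\sinh t\,dp(w)$, so its endpoints are the null lines $\R(p\pm dp(w))$. Hence the lifted weak stable leaves of the geodesic flow of $h$ are the fibres of $w\mapsto\R(p+dp(w))$, and the weak unstable ones are the fibres of $w\mapsto\R(p-dp(w))$.

\subsection{Coupled vortex equations}
The next lemma is standard (compare \cite[Section 5]{MP19}); we recall its proof.

\begin{Lemma}\label{lem:blaschke}
The Blaschke metric exists, is unique, and depends continuously on $(\sigma,A)$ in the $C^\infty$ topology. It satisfies $g\ge\sigma$ and $|A|_g<1$.
\end{Lemma}

\begin{proof}
For $g=e^{2u}\sigma$, the curvature equation in \eqref{eq:vortex} is
\[\Delta_\sigma u=e^{2u}-e^{-2u}|A|_\sigma^2-1.\]
Zero is a subsolution and a large constant is a supersolution, so there is a smooth solution $u\ge0$. The right-hand side has positive derivative in $u$. This gives uniqueness by the maximum principle, and continuous dependence by the implicit function theorem.

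Suppose $A\neq0$. Off the zeros of $A$, the function $w=\log|A|_g$ satisfies $\Delta_gw=2K_g=2(e^{2w}-1)$. Evaluating at a maximum gives $w\le0$. Since $\Delta_gw\ge4w$, the strong maximum principle leaves two options: $w<0$ everywhere, or $w\equiv0$. The second would give $K_g\equiv0$, contrary to Gauss--Bonnet.
\end{proof}

\subsection{Teichm\"uller space and harmonic maps}\label{ssec:teich}
We use the following classical facts.
\begin{enumerate}[topsep=4pt,itemsep=4pt,label=(T\arabic*)]
\item With the quotients of the $C^\infty$ topologies, $\T(M)$ is a connected manifold and $\T\QD(M)$ is a manifold of twice its dimension. A convergent sequence in $\T(M)$ has representatives that converge smoothly. See \cite{EE69,Tro92}.
\item The functions $[h]\mapsto\ell_h(\cc)$ are continuous, and finitely many of them define a proper injective map from $\T(M)$ to a Euclidean space. See \cite[Theorem 10.7]{FM12} and \cite[Lemma 3.1]{Ker83}.
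\end{enumerate}
The definition of $\Phi_\sigma$ presupposes that there is a unique harmonic diffeomorphism $(M,\sigma)\to(M,h)$ isotopic to the identity, and that its Hopf differential is holomorphic \cite[Chapter 9]{Jos17}. Harmonicity depends only on the conformal class of the source. Harmonic maps will serve only to identify $\G$ with the explicit map \eqref{eq:G}.

\section{The conjugacies $\I_\pm$}\label{sec:conj}

For the moment let $g$ be any metric conformal to $\sigma$, and let $A\in\QD(\sigma)$ satisfy $|A|_g<1$. In an orthonormal basis $(v,Jv)$,
\begin{equation}\label{eq:matrix}
\A=\begin{pmatrix}\mu&-\lambda\\-\lambda&-\mu\end{pmatrix},\qquad\text{so}\qquad \A^2=|A|_g^2\,\Id.
\end{equation}
Thus $B_\pm=\Id\pm\A$ are commuting, $g$-symmetric and positive definite, with determinant $1-|A|_g^2$. Set
\begin{equation}\label{eq:h}
h_\pm=g(B_\pm\cdot,B_\pm\cdot)=(1+|A|_g^2)\,g\pm2\re A.
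\end{equation}

\begin{Lemma}\label{lem:codazzi}
The metric $h_\pm$ has Levi-Civita connection $\nabla^\pm=B_\pm^{-1}\circ\nabla\circ B_\pm$ and curvature $K_g/(1-|A|_g^2)$. The identity $(M,g)\to(M,h_\pm)$ is harmonic, with Hopf differential $\pm A$.
\end{Lemma}

\begin{proof}
As $A$ is holomorphic, $\nabla A$ has type $(3,0)$. Hence $\nabla\re A$ is totally symmetric and trace-free. The connection $\nabla^\pm$ preserves $h_\pm$ by construction, and
\[\nabla^\pm_uv-\nabla_uv=\pm B_\pm^{-1}(\nabla_u\A)v.\]
This tensor is symmetric in $u,v$, so $\nabla^\pm$ is torsion-free. Its $g$-trace, which is the tension field of the identity, vanishes. The Hopf differential is visible in \eqref{eq:h}. Finally, $B_\pm$ is an isomorphism of oriented Euclidean bundles with connection, so the curvature forms $K_{h_\pm}d\mathrm{vol}_{h_\pm}$ and $K_g\,d\mathrm{vol}_g$ agree. As $d\mathrm{vol}_{h_\pm}=\det B_\pm\,d\mathrm{vol}_g$, the curvature is as stated.
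\end{proof}

\begin{Proposition}\label{prop:Phi}
The map $\Phi_\sigma$ is a bijection. If $g$ is the Blaschke metric of $(\sigma,A)$, then $h_\pm$ are hyperbolic and
\begin{equation}\label{eq:G}
\G(\sigma,A)=([h_+],[h_-]).
\end{equation}
In particular, $\G$ descends to a continuous map on $\T\QD(M)$.
\end{Proposition}

\begin{proof}
For the Blaschke metric, Lemmas \ref{lem:blaschke} and \ref{lem:codazzi} give $K_{h_\pm}=-1$ and $\Phi_\sigma([h_\pm])=\pm A$. Conversely, let $\Phi_\sigma([h])=A$. After pulling $h$ back by the harmonic diffeomorphism, we have $h=E\sigma+2\re A$ for a function $E$, and $E>2|A|_\sigma$ because $h$ is positive definite. The larger root $s$ of $s^2-Es+|A|_\sigma^2=0$ is smooth and exceeds $|A|_\sigma$, and $h$ is the metric $h_+$ built from $s\sigma$ and $A$. Since $K_h=-1$, Lemma \ref{lem:codazzi} says that $s\sigma$ is the Blaschke metric. So $\Phi_\sigma$ is injective and \eqref{eq:G} holds. The metrics $h_\pm$ depend continuously on $(\sigma,A)$ and commute with pull-back by $\Diff_0(M)$, which gives the last claim.
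\end{proof}

From now on $g$ is the Blaschke metric. By \eqref{eq:h}, the map
\[\I_\pm=B_\pm^{-1}=\frac{\Id\mp\A}{1-|A|_g^2}\]
is a diffeomorphism from $SM$ to the unit circle bundle of $h_\pm$. Let $p_\pm$ be a developing map of $h_\pm$, with holonomy $\rho_\pm$, and put $R_\pm=dp_\pm\circ B_\pm^{-1}$. This is an isometry from $(T_x\wM,g)$ onto $p_\pm(x)^\perp$. By \eqref{eq:gauss} and Lemma \ref{lem:codazzi}, a vector field $v$ along a curve $x(t)$ satisfies
\begin{equation}\label{eq:frame}
\frac{d}{dt}\,p_\pm=R_\pm B_\pm\dot x,\qquad
\frac{d}{dt}(R_\pm v)=R_\pm\nabla_tv+g(B_\pm\dot x,v)\,p_\pm.
\end{equation}
Our main objects are the future null vectors
\[n_\pm(x,v)=p_\pm(x)\pm R_\pm v,\qquad (x,v)\in S\wM.\]
They are equivariant: $n_\pm\circ\gamma=\rho_\pm(\gamma)n_\pm$.

\begin{Lemma}\label{lem:dn}
Let $\alpha_\pm=r_\pm\alpha-\lambda\beta$ and $\eta_\pm=\psi-\lambda\alpha-r_\mp\beta$. Then
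\begin{equation}\label{eq:dn}
dn_\pm=\alpha_\pm\,n_\pm\pm\eta_\pm\,R_\pm Jv.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:coframe} and \eqref{eq:matrix}, $B_\pm\dot x=\pm\alpha_\pm v\pm(\eta_\pm-\psi)Jv$. So \eqref{eq:frame} becomes
\[dp_\pm=\pm\alpha_\pm R_\pm v\pm(\eta_\pm-\psi)R_\pm Jv,\qquad
\pm d(R_\pm v)=\pm\psi\,R_\pm Jv+\alpha_\pm p_\pm.\]
Add the two equations.
\end{proof}

\begin{Proposition}\label{prop:conj}
The map $\I_+$ takes $E^{ws}$ to the weak stable bundle of $h_+$, and $\I_-$ takes $E^{wu}$ to the weak unstable bundle of $h_-$.
\end{Proposition}

\begin{proof}
By \S\ref{ssec:geom}, the pull-back under $\I_\pm$ of the relevant weak bundle is the kernel of the differential of $(x,v)\mapsto\R n_\pm(x,v)$. As $n_\pm$ and $R_\pm Jv$ are independent, \eqref{eq:dn} shows that this kernel is $\ker\eta_\pm$. By \eqref{eq:weak}, $\ker\eta_+=E^{ws}$ and $\ker\eta_-=E^{wu}$.
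\end{proof}

\section{The marked length spectrum}\label{sec:mls}

Put $\kappa=1-\max|A|_g>0$, so that $\kappa\le r_+<2$ and $r_-\le-\kappa$. For $z\in S\wM$ let
\[s_\pm(z,t)=\int_0^tr_\pm(\varphi_{t'}z)\,dt'.\]

\begin{Lemma}\label{lem:scale}
We have $n_\pm\circ\varphi_t=e^{s_\pm(\cdot,t)}n_\pm$ and $\varphi_t^*\eta_\pm=e^{s_\pm(\cdot,t)}\eta_\pm$.
\end{Lemma}

\begin{proof}
Evaluating \eqref{eq:dn} on $F$ gives $Fn_\pm=r_\pm n_\pm$, and hence the first identity. Equation \eqref{eq:dn} also gives $\ip{dn_\pm}{dn_\pm}=\eta_\pm^2$. Multiplying a map into the light cone by a function $e^s$ multiplies this quadratic form by $e^{2s}$. So the second identity holds up to sign, and the sign is fixed by continuity in $t$.
\end{proof}

\begin{Proposition}\label{prop:orbits}
Each nontrivial class $\cc$ contains the projection of exactly one closed orbit $\zeta$ of $F$, and
\begin{equation}\label{eq:mls}
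\ell_{h_\pm}(\cc)=\pm\int_\zeta r_\pm=\ell_g(\pi\circ\zeta)\pm\frac12\int_\zeta V\lambda.
\end{equation}
In particular, \eqref{eq:mean} holds.
\end{Proposition}

\begin{proof}
Fix $\gamma\in\Gamma$ representing $\cc$, and write $\ell_\pm=\ell_{h_\pm}(\cc)$. Call an orbit in $S\wM$ an \emph{axis} if its points satisfy $\varphi_Tz=\gamma z$ for some $T>0$. The closed orbits with projection in $\cc$ are exactly the images in $SM$ of the axes, traversed for time $T$. Moreover $T=\ell_g(\pi\circ\zeta)$, because $d\pi(F)$ is a unit vector.

On an axis, Lemma \ref{lem:scale} gives
\[\rho_\pm(\gamma)\,n_\pm(z)=e^{s_\pm(z,T)}n_\pm(z).\]
Since $s_+(z,T)>0>s_-(z,T)$, the list of eigenvalues in \S\ref{ssec:geom} forces $s_\pm(z,T)=\pm\ell_\pm$. This is \eqref{eq:mls}, and it determines $T$.

It remains to show that there is exactly one axis. Choose a future null vector $N$ with $\rho_+(\gamma)N=e^{\ell_+}N$, and let $C=n_+^{-1}(N)$. For $q\in\Hy$, the vector $N-q$ is a unit tangent vector at $q$ precisely when $\ip{q}{N}=-1$. Thus $C$ is a smooth graph over a horocycle, and so is diffeomorphic to $\R$. On an axis $n_+$ is a positive multiple of $N$. As $s_+(z,\cdot)$ is a diffeomorphism of $\R$, every axis meets $C$ exactly once.

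For $z\in C$ define $\tau(z)$ by $s_+(z,\tau(z))=\ell_+$. The function $\tau$ is smooth and $\tau\ge\ell_+/2$. By Lemma \ref{lem:scale} the map
\[P(z)=\gamma^{-1}\varphi_{\tau(z)}(z)\]
sends $C$ to itself, and its fixed points are exactly the points of $C$ lying on axes.

The forms $\alpha_+,\eta_+,\eta_-$ are a coframe of $SM$, since $\ker\eta_+\cap\ker\eta_-=\R F$ and $\alpha_+(F)>0$. Let $U$ be the vector field with $\alpha_+(U)=\eta_+(U)=0$ and $\eta_-(U)=1$. It is complete because $SM$ is compact, and its lift preserves $n_+$ by \eqref{eq:dn}. Its flow therefore gives a coordinate $y:C\to\R$, onto all of $\R$, with $dy=\eta_-|_C$. Using $\eta_-(F)=0$ and Lemma \ref{lem:scale}, we find in this coordinate
\[0<P'(z)=e^{s_-(z,\tau(z))}\le e^{-\kappa\ell_+/2}<1.\]
So $P$ is a contraction of $\R$, and it has exactly one fixed point.
\end{proof}

\section{The bijection $\G$ and proof of Theorem \ref{thm:main}}\label{sec:G}

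\subsection{Injectivity}\label{ssec:inj}

\begin{Proposition}\label{prop:inj}
The map $\G$ is injective on $\T\QD(M)$.
\end{Proposition}

\begin{proof}
Let $(\sigma,A)$ and $(\sigma',A')$ have the same image, and mark with a prime the objects attached to the second pair. Pulling that pair back by an element of $\Diff_0(M)$, we may assume $h_+=h_+'=:h$. The metrics $h_-$ and $h_-'$ are isotopic, so we may choose their developing maps $p=p_-$ and $p'=p_-'$ with the same holonomy. It suffices to prove $p=p'$. Indeed, then $h_-=h_-'$, and by \eqref{eq:h} the sum $h_++h_-$ determines the conformal class, after which $h_+-h_-=4\re A$ determines $A$.

Put $b=B_+^{-1}B_-$ and $Q=R_-B_+$. Then $b$ is $h$-symmetric and positive definite, since $h(b\,\cdot,\cdot)=g(B_-\cdot,B_+\cdot)=(1-|A|_g^2)g$. Also $Q$ is an isometry from $(T_x\wM,h)$ onto $p(x)^\perp$. By Lemma \ref{lem:codazzi}, equations \eqref{eq:frame} take the form
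\begin{equation}\label{eq:Q}
dp=Qb,\qquad \frac{d}{dt}(Qv)=Q\nabla^h_tv+h(b\dot x,v)\,p.
\end{equation}
The same holds for $p',Q',b'$, with the same metric $h$. The $1$-form
\[\vartheta(v)=\ip{Qv}{p'}+\ip{Q'v}{p}\]
is $\Gamma$-invariant, so it is defined on $M$. By \eqref{eq:Q},
\[(\nabla^h_v\vartheta)(v)=\Big(h(bv,v)\ip{p}{p'}+\ip{Qbv}{Q'v}\Big)+\Big(h(b'v,v)\ip{p}{p'}+\ip{Qv}{Q'b'v}\Big).\]
At a given point, take the trace of the first bracket in an $h$-orthonormal eigenbasis $v_1,v_2$ of $b$, and that of the second in an $h$-orthonormal eigenbasis $v_1',v_2'$ of $b'$. Denoting the eigenvalues by $b_j,b_j'>0$, we obtain
\begin{equation}\label{eq:div}
\dv_h\vartheta=\sum_{j=1}^2\big(b_jD(v_j)+b_j'D(v_j')\big),\qquad D(v)=\ip{p}{p'}+\ip{Qv}{Q'v}.
\end{equation}
For an $h$-unit vector $v$ the four vectors $p\pm Qv$, $p'\pm Q'v$ are future null, so
\[2D(v)=\ip{p+Qv}{p'+Q'v}+\ip{p-Qv}{p'-Q'v}\le0.\]
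In the case of equality, $p'\pm Q'v$ is proportional to $p\pm Qv$ for both signs, and hence $p'\in\mathrm{span}(p,Qv)$.

The function $\dv_h\vartheta$ is thus nonpositive and has integral zero, so every term in \eqref{eq:div} vanishes at every point. Therefore
\[p'\in\mathrm{span}(p,Qv_1)\cap\mathrm{span}(p,Qv_2)=\R p.\]
As both points lie in $\Hy$, we get $p'=p$.
\end{proof}

\subsection{Surjectivity}

\begin{Proposition}\label{prop:surj}
The map $\G$ is surjective.
\end{Proposition}

\begin{proof}
By (T1) and Propositions \ref{prop:Phi} and \ref{prop:inj}, $\G$ is a continuous injection between manifolds of equal dimension. Its image is open by invariance of domain. As the target is connected, it is enough to show that the image is closed.

Suppose that $\G(\sigma_j,A_j)$ converges, and let $g^{(j)}$ be the Blaschke metrics. By \eqref{eq:mean} and (T2), each nontrivial class $\cc$ contains loops $c_j$ whose $g^{(j)}$-lengths are bounded independently of $j$. By Lemma \ref{lem:blaschke}, every tangent vector $w$ satisfies
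\begin{equation}\label{eq:dom}
g^{(j)}(w,w)\ge\sigma_j(w,w),\qquad g^{(j)}(w,w)\ge|A_j(w,w)|.
\end{equation}
The first inequality bounds $\ell_{\sigma_j}(\cc)$ for each $\cc$. By (T2) and (T1), after passing to a subsequence and changing representatives, $\sigma_j$ converges smoothly to a hyperbolic metric $\sigma$. By elliptic estimates, any uniformly bounded sequence of differentials in $\QD(\sigma_j)$ then subconverges smoothly to an element of $\QD(\sigma)$.

We claim that $t_j=\max|A_j|_{\sigma_j}$ is bounded. Otherwise, along a subsequence, $t_j\to\infty$ and $A_j/t_j$ converges to a nonzero $\hat A\in\QD(\sigma)$. Choose $\varepsilon>0$ smaller than the systole of $\sigma$ and such that the $\sigma$-balls of radius $2\varepsilon$ about the finitely many zeros of $\hat A$ are disjoint embedded discs. Let $M_\varepsilon$ be the complement of the concentric open balls of radius $\varepsilon$. A noncontractible loop either lies in $M_\varepsilon$ or crosses one of the annuli between concentric balls. In both cases its part in $M_\varepsilon$ has $\sigma$-length at least $\varepsilon$. On $M_\varepsilon$, the second inequality in \eqref{eq:dom} gives $g^{(j)}\ge\delta t_j\sigma$ for some $\delta>0$ and all large $j$. So $c_j$ has $g^{(j)}$-length at least $\varepsilon\sqrt{\delta t_j}\to\infty$, a contradiction.

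Hence $(\sigma_j,A_j)$ subconverges, and $\G$ maps the limit to $\lim\G(\sigma_j,A_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Propositions \ref{prop:Phi}, \ref{prop:inj} and \ref{prop:surj} show that $\G$ is a well-defined bijection, and that $[g_1]=[h_+]$ and $[g_2]=[h_-]$. The isometries $(M,h_+)\to(M,g_1)$ and $(M,h_-)\to(M,g_2)$ isotopic to the identity are harmonic on $(M,\sigma)$ by Lemma \ref{lem:codazzi}, so they are $f_1$ and $f_2$. Items a, b and c now follow from Proposition \ref{prop:conj}. Item e is contained in Proposition \ref{prop:orbits}.

For Item d, suppose first that $F$ preserves a volume form. Let $\zeta$ be the closed orbit of a class $\cc$, with period $T$. At a point of $\zeta$ the map $d\varphi_T$ has determinant $1$. On the other hand it fixes $F$, and by Lemma \ref{lem:scale} and \eqref{eq:mls} it multiplies $\eta_\pm$ by $e^{\pm\ell_{h_\pm}(\cc)}$. Since $\eta_+,\eta_-$ form a basis of the annihilator of $F$, we get $\ell_{g_1}(\cc)=\ell_{g_2}(\cc)$. This holds for every $\cc$, so $[g_1]=[g_2]$ by (T2). Next, if $[g_1]=[g_2]$, then $\G(\sigma,A)=\G(g_1,0)$, and $A=0$ by injectivity. Finally, if $A=0$, then $F=X$ preserves the Liouville volume form. \qed

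\end{document}
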